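# Coclosed G₂-structures and nilsolitons from the Fano plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagaglini, Fernández and Fino determined the seven-dimensional 2-step nilpotent Lie algebras that carry a coclosed G₂-structure, and showed that each carries one inducing a nilsoliton. We give a short proof that uses no classification of Lie algebras or of nilsolitons. Unless the centre has dimension two, the spectral theorem gives a basis whose brackets follow the lines of the Fano plane. In such a basis the standard G₂-form is automatically coclosed. The basis can be rescaled so that all nonzero structure constants are ±1, and then the standard metric is automatically a nilsoliton.

## 1. Introduction

All Lie algebras are real. We write $\mathfrak z$ for the centre of $\mathfrak n$ and $\mathfrak n'=[\mathfrak n,\mathfrak n]$. The algebra is *2-step nilpotent* if $0\ne\mathfrak n'\subset\mathfrak z$. An inner product on a nilpotent Lie algebra is a *nilsoliton* if $\mathrm{Ric}=\lambda I+D$ for some $\lambda\in\mathbb R$ and some derivation $D$.

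A *G₂-structure* on a seven-dimensional Lie algebra is a 3-form which in some basis $e_1,\dots,e_7$, called *adapted*, reads
$$\varphi=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.\tag{1}$$
Here $e^{ijk}=e^i\wedge e^j\wedge e^k$. The form induces the metric and orientation for which this basis is positive and orthonormal. Its Hodge dual is
$$\psi=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.\tag{2}$$
The structure is *coclosed* if $d\psi=0$, where $d$ is the Chevalley–Eilenberg differential.

Identify $1,\dots,7$ with the nonzero vectors of $\mathbb F_2^3$ by binary expansion. The seven triples in (1) are exactly the triples with sum zero. They are the *lines* of the Fano plane. Two distinct points lie on exactly one line, and two distinct lines meet in exactly one point.

**Definition.** A basis $e_1,\dots,e_7$ of a Lie algebra is a *Fano basis* if $[e_i,e_j]\in\mathbb R e_k$ whenever $\{i,j,k\}$ is a line.

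**Theorem.** *For a seven-dimensional 2-step nilpotent Lie algebra $\mathfrak n$, the following are equivalent.*

- (a) *$\mathfrak n$ carries a coclosed G₂-structure.*
- (b) *$\dim\mathfrak z\ne2$.*
- (c) *$\mathfrak n$ has a Fano basis.*
- (d) *$\mathfrak n$ carries a coclosed G₂-structure whose metric is a nilsoliton.*

**Corollary.** *These conditions hold for every decomposable $\mathfrak n$. Up to isomorphism, the indecomposable algebras satisfying them are exactly the following, where we list $(de^1,\dots,de^7)$:*
$$\begin{aligned}
17&=(0,0,0,0,0,0,\,12+34+56),\\
37A&=(0,0,0,0,\,12,\,23,\,24),\\
37B&=(0,0,0,0,\,12,\,23,\,34),\\
37B1&=(0,0,0,0,\,12-34,\,13+24,\,14),\\
37C&=(0,0,0,0,\,12+34,\,23,\,24),\\
37D&=(0,0,0,0,\,12+34,\,13,\,24),\\
37D1&=(0,0,0,0,\,12-34,\,13+24,\,14-23).
\end{aligned}$$

The names come from Gong's classification [G], which we do not otherwise use. The two remaining indecomposable 2-step algebras in his list, $27A$ and $27B$, have two-dimensional centre.

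### Previous proofs

The Corollary and the equivalence (a)⇔(d) form the main theorem of Bagaglini, Fernández and Fino [BFF]. Their proof goes through Gong's list. It computes all closed 4-forms on $27A$ and $27B$, exhibits a form on each of the other fourteen algebras, and compares the metrics with tables of nilsolitons.

The simplest proof known to us is that of del Barco, Moroianu and Raffero [dBMR, Theorem 1.1 and Corollary 1.2]. They treat the cases $\dim\mathfrak n'=1,2,3$ separately by direct arguments. They show that if $\mathfrak n$ carries a coclosed G₂-structure, then every metric on $\mathfrak n$ is induced by one. To obtain (d) they quote the existence of nilsolitons from Lauret [L2], Will [W] and Fernández-Culma [F]. That input rests on the classification of nilpotent Lie algebras of dimension at most seven. The later work [BGM] treats higher step, again by going through Gong's list.

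### What is new

The new ingredient is condition (c), together with the observation that a Fano basis solves both equations, $d\psi=0$ and $\mathrm{Ric}=\lambda I+D$. This simplifies the proof in three ways.

1. One application of the spectral theorem covers all the algebras in (b) except the Heisenberg algebra $17$, which is immediate.
2. Coclosedness needs no computation, and does not depend on the values of the structure constants.
3. The nilsoliton is constructed by one argument valid for all the algebras, so [L2, W, F] are not needed.

The Theorem is proved in Section 2 and the Corollary in Section 3. Section 4 recovers the "every metric" statement of [dBMR]. It also gives a short proof of the result of [BFF] that (a)⇒(d) fails in step three. We do not treat the auxiliary results of [BFF] on contact structures or their list of decomposable algebras of higher step.

Several ideas are borrowed. Lemma 4 is the argument of [dBMR, Proposition 4.4], and that paper also uses self-dual forms in this problem. Fano bases are special *nice bases* in the sense of Nikolayevsky [N]. The Gram matrix in Lemma 3 is the tool of Payne [P]. The $\mathbb F_2^3$-grading behind Lemma 2 is classical, and its sign symmetries appear for instance in Joyce's orbifolds [J].

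### Standard facts

Besides linear algebra, the Theorem and Corollary use only the following.

**(F1)** The group G₂ is transitive on orthonormal pairs in $\mathbb R^7$ (see [B]). So any orthonormal pair is the pair $e_1,e_2$ of an adapted basis.

**(F2)** Let $V$ be an oriented Euclidean 4-space, and split $\Lambda^2V^*=\Lambda^+\oplus\Lambda^-$ into self-dual and anti-self-dual forms. Then $SO(V)\to SO(\Lambda^+)\times SO(\Lambda^-)$ is onto. If $e^4,\dots,e^7$ is a positive orthonormal coframe, an orthogonal basis of $\Lambda^\pm$ is
$$\sigma_1^\pm=e^{45}\pm e^{67},\qquad \sigma_2^\pm=e^{46}\mp e^{57},\qquad \sigma_3^\pm=e^{47}\pm e^{56}.$$

**(F3)** In an orthonormal basis of a nilpotent Lie algebra (see [N, §2]),
$$\langle \mathrm{Ric}\,x,y\rangle=\frac14\sum_{i,j}\langle[e_i,e_j],x\rangle\langle[e_i,e_j],y\rangle-\frac12\sum_{i,j}\langle[x,e_i],e_j\rangle\langle[y,e_i],e_j\rangle .$$

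## 2. Proof of the Theorem

In Sections 2 and 3, $\mathfrak n$ is seven-dimensional and 2-step nilpotent. Note that a basis is a Fano basis exactly when each $de^k$ is a linear combination of those $e^{ij}$ for which $\{i,j,k\}$ is a line.

**Lemma 1.** *If $\dim\mathfrak z\neq2$, then $\mathfrak n$ has a Fano basis.*

*Proof.* If $\dim\mathfrak z=1$, the bracket is a symplectic form on $\mathfrak n/\mathfrak z$. So in some basis $de^1=e^{23}+e^{45}+e^{67}$ and the other $e^i$ are closed. This is a Fano basis.

Let $\dim\mathfrak z\ge3$. Then $\dim\mathfrak n'\le3$. This is clear if $\dim\mathfrak z=3$, and otherwise $\dim\mathfrak n'\le\dim\Lambda^2(\mathfrak n/\mathfrak z)\le3$. So we can write $\mathfrak n=Z\oplus V$ as a vector space, with $\mathfrak n'\subset Z\subset\mathfrak z$ and $\dim Z=3$. Give $V$ any inner product and orientation. Then
$$dV^*=0,\qquad dZ^*\subset\Lambda^2V^*=\Lambda^+\oplus\Lambda^-.$$

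On a complement of $\ker d$ in $Z^*$, the quadratic form $|d\zeta|^2$ is positive definite. By the spectral theorem, this complement has a basis orthogonal for both $|d\zeta|^2$ and $|(d\zeta)^+|^2$, and hence for their difference $|(d\zeta)^-|^2$. Add a basis of the kernel to obtain a basis $e^1,e^2,e^3$ of $Z^*$.

The three forms $(de^i)^+$ are pairwise orthogonal, and so are the three forms $(de^i)^-$. By (F2) we may rotate the frames $(\sigma_i^+)$ and $(\sigma_i^-)$ independently. So we can choose the basis $e^4,\dots,e^7$ of $V^*$ such that
$$de^i=a_i\sigma_i^++b_i\sigma_i^-\qquad(i=1,2,3)\tag{3}$$
for some $a_i,b_i\in\mathbb R$. This is a Fano basis, because $145$, $167$, $246$, $257$, $347$ and $356$ are lines. ∎

**Lemma 2.** *In any Fano basis, the form (1) is coclosed.*

*Proof.* Define the *weight* of a monomial $e^{i_1\cdots i_r}$ to be $i_1+\dots+i_r\in\mathbb F_2^3$. In a Fano basis, $d$ preserves weight.

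The seven points sum to zero, so a set of points has the same sum as its complement. The monomials of $\psi$ are complements of lines and thus have weight zero. A monomial of degree five is the complement of two distinct points and thus has nonzero weight. Hence $d\psi=0$. ∎

**Lemma 3.** *The vectors of a Fano basis of $\mathfrak n$ can be rescaled so that all nonzero structure constants are $\pm1$. The metric making the rescaled basis orthonormal is a nilsoliton.*

*Proof.* Call a line $\ell$ *active* if its points can be named $i,j,k$ so that $[e_i,e_j]=c_\ell e_k$ with $c_\ell\ne0$. Since $\mathfrak n$ is 2-step nilpotent, $e_k$ is then central, while $e_i$ and $e_j$ are not. In particular the other two brackets on $\ell$ vanish. Put
$$r_\ell=u_i+u_j-u_k\in\mathbb R^7,$$
where $u_1,\dots,u_7$ is the standard basis.

The entry of $r_\ell$ at a point $p\in\ell$ is $-1$ if $e_p$ is central and $+1$ otherwise, so it does not depend on $\ell$. Since two distinct lines meet in exactly one point,
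$$\langle r_\ell,r_\ell\rangle=3,\qquad\langle r_\ell,r_{\ell'}\rangle=1\quad(\ell\ne\ell').\tag{4}$$
Thus $|\sum x_\ell r_\ell|^2=2\sum x_\ell^2+(\sum x_\ell)^2$, and the $r_\ell$ are linearly independent.

Replacing each $e_p$ by $\exp(t_p)e_p$ multiplies $c_\ell$ by $\exp\langle t,r_\ell\rangle$. By independence we can choose $t\in\mathbb R^7$ so that every $c_\ell$ becomes $\pm1$. Declare the new basis orthonormal.

Apply (F3) with $x=e_p$ and $y=e_q$. A term with indices $i,j$ vanishes unless both $\{i,j,p\}$ and $\{i,j,q\}$ are lines, which forces $p=q$. So $\mathrm{Ric}$ is diagonal. A bracket $[e_i,e_j]=\pm e_k$ contributes $-\frac12$ at $i$ and at $j$, and $+\frac12$ at $k$. Therefore
$$\mathrm{Ric}=-\tfrac12\operatorname{diag}\Big(\sum_\ell r_\ell\Big).$$

A diagonal map $\operatorname{diag}(s)$ is a derivation exactly when $\langle s,r_\ell\rangle=0$ for all active $\ell$. Let $m$ be the number of active lines, and define $s$ by $\operatorname{diag}(s)=\mathrm{Ric}+\frac{m+2}2I$. The entries of $r_\ell$ sum to $1$, so (4) gives
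$$\langle s,r_\ell\rangle=-\frac{3+(m-1)}2+\frac{m+2}2=0.$$
Hence $\mathrm{Ric}+\frac{m+2}{2}I$ is a derivation. ∎

**Lemma 4.** *If $\dim\mathfrak z=2$, then $\mathfrak n$ carries no coclosed G₂-structure.*

*Proof.* Suppose it does. By (F1), choose an adapted basis with $\mathfrak z=\operatorname{span}(e_1,e_2)$. Let $A$ be the exterior algebra generated by $e^3,\dots,e^7$. Then $dA=0$ because $\mathfrak n'\subset\mathfrak z$, and $de^1,de^2\in A$ because $e_1,e_2$ are central.

By (2),
$$\psi=-e^{12}\wedge\sigma+e^1\wedge\alpha+e^2\wedge\beta+\gamma,$$
with $\sigma=e^{47}+e^{56}$ and $\alpha,\beta,\gamma\in A$. Hence
$$0=d\psi\equiv e^1\wedge de^2\wedge\sigma-e^2\wedge de^1\wedge\sigma\pmod A,$$
so $de^1\wedge\sigma=de^2\wedge\sigma=0$.

Contracting with $e_3$ gives $(\iota_{e_3}de^i)\wedge\sigma=0$ for $i=1,2$. Since $\sigma$ has rank four, wedging with it is injective on 1-forms. So $\iota_{e_3}de^i=0$ for $i=1,2$, and the same holds trivially for $i\ge3$. Thus $e_3$ is central, a contradiction. ∎

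*Proof of the Theorem.* Lemma 4 gives (a)⇒(b), and Lemma 1 gives (b)⇒(c). A rescaled Fano basis is still a Fano basis, so Lemmas 2 and 3 give (c)⇒(d). Finally, (d)⇒(a) is trivial. ∎

## 3. Proof of the Corollary

If one accepts Gong's list, as [BFF] does, it suffices to read off the dimensions of the centres. We show that the list is not needed.

**Decomposable algebras.** Let $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ be a sum of nonzero ideals, with centres $\mathfrak z_1,\mathfrak z_2\neq0$. If $\dim\mathfrak z_i=1$, the bracket is a symplectic form on $\mathfrak n_i/\mathfrak z_i$, so $\dim\mathfrak n_i$ is odd. This cannot hold for both summands. Hence $\dim\mathfrak z\ge3$, and (b) holds.

**Indecomposable algebras.** If $\dim\mathfrak z=1$, then $\mathfrak n\cong17$ by the proof of Lemma 1. This algebra is indecomposable by the previous paragraph.

Let $\dim\mathfrak z\ge3$, so that $\dim\mathfrak n'\le3$. A central line not contained in $\mathfrak n'$ is a direct summand. So if $\mathfrak n$ is indecomposable, then
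$$\mathfrak z=\mathfrak n'\quad\text{and}\quad\dim\mathfrak z=3.\tag{5}$$
Conversely, (5) implies indecomposability. Otherwise both summands would be non-abelian with $\dim\mathfrak n_i/\mathfrak z_i=2$, giving $\dim\mathfrak n'=2$.

The algebras $37A$, $37B$, $37B1$, $37C$, $37D$, $37D1$ satisfy (5). To distinguish them, consider the quadratic form $\zeta\mapsto d\zeta\wedge d\zeta$ on $\mathfrak z^*$, with values in the line $\Lambda^4(\mathfrak n/\mathfrak z)^*$. For $\zeta=xe^5+ye^6+ze^7$ it equals, up to a nonzero factor,
$$0,\qquad xz,\qquad x^2+y^2,\qquad x^2,\qquad x^2-yz,\qquad x^2+y^2+z^2,$$
respectively. These forms are pairwise inequivalent, even up to sign. So it remains to show that at most six algebras satisfy (5).

Assume (5), and rescale the basis (3) as in Lemma 3. For $i=1,2,3$, the form $de^i$ is then a nonzero multiple of one of
$$\sigma_i^+,\qquad\sigma_i^-,\qquad\sigma_i^++\sigma_i^-,\qquad\sigma_i^+-\sigma_i^-.$$
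Call these types $P$, $M$, $S$, $T$. The multiples can be absorbed into $e^1,e^2,e^3$, so the word formed by the three types determines $\mathfrak n$. The following moves come from changes of basis, the first two by (F2).

- Applying the same signed permutation of determinant $1$ to both frames $(\sigma_i^\pm)$ permutes the letters arbitrarily.
- Changing the signs of two of the $\sigma_i^-$ exchanges $S$ and $T$ in those two positions, and fixes $P$ and $M$.
- Changing the sign of $e^4$ sends $\sigma_i^\pm$ to $-\sigma_i^\mp$. This exchanges $P$ and $M$ everywhere, and fixes $S$ and $T$.

These moves reduce every word to one of
$$PPP,\quad PPM,\quad PPS,\quad PMS,\quad PSS,\quad SSS,\quad TTT.$$
For $TTT$ the vector $e_4$ is central, contrary to (5). Six words remain. ∎

## 4. Two complements

**Proposition 5** ([dBMR]). *If $\mathfrak n$ satisfies the conditions of the Theorem, every metric on $\mathfrak n$ is induced by a coclosed G₂-structure.*

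*Proof.* If $\dim\mathfrak z=1$, the orthogonal normal form of a skew form gives an orthonormal basis with $de^1=ae^{23}+be^{45}+ce^{67}$ and the other $e^i$ closed. Lemma 2 applies.

If $\dim\mathfrak z\ge3$, follow the proof of Lemma 1 with $V=Z^\perp$ and the given metric. This time take an orthonormal basis of $Z^*$ that diagonalizes $|(d\zeta)^+|^2$. By (F2) we obtain an orthonormal basis of $\mathfrak n$ with $(de^i)^+\in\mathbb R\sigma_i^+$ for $i=1,2,3$. Thus $de^i\wedge\sigma_j^+=0$ for $i\ne j$, and so
$$\psi=e^{4567}+e^{23}\wedge\sigma_1^+-e^{13}\wedge\sigma_2^+-e^{12}\wedge\sigma_3^+$$
is closed. ∎

In [BFF], the next result is obtained by parametrizing all G₂-structures with a given metric and analysing a quadratic system in eight unknowns. Five linear equations suffice.

**Proposition 6** ([BFF]). *The 3-step nilpotent Lie algebra $\mathfrak g=(0,0,0,0,12,14+25,0)$ carries a coclosed G₂-structure and a nilsoliton, but no coclosed G₂-structure inducing a nilsoliton.*

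*Proof.* Let $x^1,\dots,x^7$ be the defining coframe.

*A coclosed structure.* Put $(e^1,\dots,e^7)=(x^1,x^2,x^6,x^5,x^3,x^7,x^3+x^4)$. Then $de^3=e^{17}-e^{15}+e^{24}$ and $de^4=e^{12}$, and the other $e^i$ are closed. The first four monomials of (2) have differentials $e^{12567}$, $-e^{12567}$, $e^{12457}$ and $-e^{12457}$. The last three are closed. So $d\psi=0$.

*A nilsoliton.* Put $f^2=x^2/\sqrt2$ and $f^i=x^i$ for $i\ne2$, so that
$$df^5=\sqrt2f^{12},\qquad df^6=f^{14}+\sqrt2f^{25}.$$
For the metric $g=\sum(f^i)^2$, formula (F3) gives
$$\mathrm{Ric}=\tfrac12\operatorname{diag}(-3,-4,0,-1,0,3,0)=-\tfrac72I+\tfrac12\operatorname{diag}(4,3,7,6,7,10,7).$$
The last term is a derivation, so $g$ is a nilsoliton.

*Incompatibility.* A nilsoliton is unique up to automorphism and scaling [L1, Theorem 3.5]. So it suffices to show that no coclosed $\varphi$ induces $g$.

Suppose one does, and write $\varphi_{ijk}=\varphi(f_i,f_j,f_k)$. Since $\mathfrak g$ is unimodular, all its 6-forms are closed. Hence for every 2-form $\beta$,
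$$\langle d\beta,\varphi\rangle\,\mathrm{vol}=d\beta\wedge\psi=d(\beta\wedge\psi)=0.$$
Apply this to
$$d(f^{16})=-\sqrt2f^{125},\qquad d(f^{5j})=\sqrt2f^{12j}\ \ (j=3,4,7),\qquad d(f^{56})=\sqrt2f^{126}-f^{145}.$$
We get $\varphi_{12j}=0$ for $j\ne6$, and $\varphi_{145}=\sqrt2\,\varphi_{126}$.

By (F1) and (1), the 1-form $\varphi(x,y,\cdot)$ has length one whenever $x,y$ are orthonormal. The pair $f_1,f_2$ gives $|\varphi_{126}|=1$, so $|\varphi_{145}|=\sqrt2$. The pair $f_1,f_4$ gives $|\varphi_{145}|\le1$, a contradiction. ∎
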